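\documentclass[twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\def\k{\Bbbk}
\def\d{\mathrm{d}}
\def\C{\mathcal{C}}
\def\oC{\overline{\mathcal{C}}}
\def\B{\mathcal{B}}
\def\U{\mathcal{U}}
\def\I{\mathcal{I}}
\def\one{\mathbf{1}}
\def\g{\mathfrak{g}}
\def\cc{\circledcirc}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\SC}{\mathrm{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
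\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{\sc Remark}

\title[Deligne groupoid and Koszul hierarchy]{The Deligne groupoid and the Koszul hierarchy via the ordinary exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campos and Vallette identified the Deligne groupoid of a properadic convolution algebra with the groupoid of homotopy gebras and $\infty$-isotopies. We give a short proof of this theorem which replaces the integration theory of Lie-graph algebras by the exponential of an associative algebra. We also reduce their main application, the computation of the Koszul hierarchy of a Frobenius bialgebra, to the identity $\log e^x=x$. This yields closed formulas for its coefficients and corrects their values in positive genus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

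\paragraph*{\bf Gauges and $\infty$-isotopies}
Let $\C$ be a conilpotent dg coproperad and let $A$ be a chain complex. There are two natural ways to compare $\Omega\C$-gebra structures on $A$. They are the Maurer--Cartan elements of a dg Lie algebra $\g_{\C,A}$ \cite{MV09}, so they can be related by gauges. They can also be related by the $\infty$-isotopies of \cite{HLV21}. Dotsenko, Shadrin and Vallette proved that the two notions agree for Koszul operads \cite[Theorem~3]{DSV16}. The properadic case is due to Campos and Vallette \cite[Theorem~1.2]{CV25b}.

\medskip

\noindent\textbf{Theorem \ref{thm:Deligne}.}
\emph{For every conilpotent dg coproperad $\C$ and every chain complex $A$, there is an isomorphism of groupoids}
\[
\mathrm{Deligne}(\g_{\C,A})\cong(\Omega\C\text{-gebra structures on }A,\ \infty\text{-isotopies})\ .
\]

The only earlier proof known to us rests on the companion paper \cite{CV25a}. That paper introduces the operad of Lie-graph algebras, and it establishes formulas for their exponential, gauge group and gauge action by passing to finite dimensional real Lie algebras. We use none of this. Once disconnected graphs are allowed, convolution becomes \emph{associative}. Gauges are then the primitive elements, $\infty$-isotopies are the group-like elements, and the usual exponential series takes the former to the latter.

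\medskip

\paragraph*{\bf The Koszul hierarchy}
A Frobenius bialgebra structure on $A$ defines an $\infty$-isotopy. Its inverse transforms the differential of $A$ into a shifted homotopy involutive Lie bialgebra structure. The longest proof of \cite{CV25b}, that of Theorem~3.3, computes this structure by a study of five cases, two inductions and three sign-reversing involutions. We replace it by one computation with generating series.

\medskip

\noindent\textbf{Theorem \ref{thm:Koszul}.}
\emph{The Koszul hierarchy of a Frobenius bialgebra is the sum \eqref{eq:nu} of the three families of composites found by Campos and Vallette, with coefficients}
\begin{align*}
A^g_{m,l}&=m!\sum_{r=m}^{m+g}(-1)^{g+l+r-1}\,r^{l-1}\stir{r}{m}\binom{r}{m+g-r}\ ,\\
C^g_{m,n}&=m!\sum_{r=m}^{m+g-1}(-1)^{g+n+r}\big((r+1)^n-r^n\big)\stir{r}{m}\binom{r}{m+g-1-r}\ .
\end{align*}

Here $\stir{r}{m}$ is the unsigned Stirling number of the first kind. This proves the theorem as it is stated in the introduction of \cite{CV25b}. In positive genus, however, our numbers differ from those printed in Section~3 of that paper, where the symmetry factors of parallel edges are omitted. Remarks~\ref{rem:Lah} and~\ref{rem:test} locate the difference and show that the correction is necessary. We do not revisit the homotopy transfer theorem or the twisting procedure.

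\medskip

\paragraph*{\bf Earlier work}
The correspondence between primitive and group-like elements is classical \cite[Appendix~A]{Qui69}. Its use for operads and pre-Lie algebras can be found in \cite{vdL03,OG08}. The passage from $\C$ to the symmetric algebra $\SC\C$ comes from Hoffbeck, Leray and Vallette \cite{HLV21}, who use it to define $\infty$-morphisms. For homotopy involutive Lie bialgebras, disconnected graphs already underlie the formalism of \cite{CFL20}. The original hierarchy is due to Koszul \cite{Kos85}; for its description by exponential and logarithmic automorphisms, see \cite{Mar15,Ban20}. In Section~\ref{sec:Koszul}, the starting equation and the shape of the answer are those of \cite{CV25b}. Our contributions are the two proofs and the closed formulas. No result of \cite{CV25a,CV25b} enters either proof.

\medskip

\paragraph*{\bf Conventions}
The ground field $\k$ has characteristic $0$, differentials have degree $-1$, and the Koszul sign rule is understood. Arity $(m,n)$ means $m$ outputs and $n$ inputs. Graphs flow downwards and have no directed cycle. Their inputs and outputs are called \emph{legs}.

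\section{Deligne groupoid}\label{sec:Deligne}

\subsection{The two groupoids}
Let $\C=\I\oplus\oC$ be a conilpotent dg coproperad. This means that its decomposition map $\Delta_\C\colon\C\to\C\boxtimes\C$ comes from a map which sends each $c\in\oC$ to a finite sum of graphs labelled by $\oC$ \cite[Section~2.2]{HLV21}. The iterates of $\Delta_\C$ place these graphs on levels, so the following property holds.
\begin{itemize}
\item[(N)] For each $c\in\C$, there is an integer $N(c)$ such that all the iterated decompositions of $c$ are sums of levelled graphs with at most $N(c)$ vertices labelled by $\oC$.
\end{itemize}

Set $\g=\g_{\C,A}=\Hom_\Sy(\oC,\End_A)$, with its usual differential $\partial$, and extend its elements by zero on $\I$. Let $\one\colon\C\to\End_A$ be the map which sends $\id$ to $\id_A$ and $\oC$ to $0$. For $f,f'\in\one+\g_0$ and $x,y\in\g$, four maps $\C\to\End_A$ are defined as follows: apply $\Delta_\C$, evaluate the vertices according to the table, and compose in $\End_A$.
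\[
\begin{array}{c|cccc}
 & f'\cc f & f\rhd x & x\lhd f & x\star y\\ \hline
\text{top level} & f\text{ everywhere} & x\text{ once} & f\text{ everywhere} & y\text{ once}\\
\text{bottom level} & f'\text{ everywhere} & f\text{ everywhere} & x\text{ once} & x\text{ once}
\end{array}
\]
Here ``once'' means that we sum over the choice of one vertex of the level and apply $\one$ to all the others.

The commutator of $\star$ makes $\g$ a dg Lie algebra. The $\Omega\C$-gebra structures on $A$ are its Maurer--Cartan elements, that is the $\alpha\in\g_{-1}$ such that $\partial\alpha+\alpha\star\alpha=0$ \cite[Proposition~17]{MV09}. They are the objects of both categories below.
\begin{itemize}
\item In the \emph{Deligne groupoid}, an arrow $\alpha\to\beta$ is an element $\lambda\in\g_0$ such that $\beta$ equals
\[
\lambda\cdot\alpha:=e^{\ad_\lambda}(\alpha)-\frac{e^{\ad_\lambda}-1}{\ad_\lambda}(\partial\lambda)\ .
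\]
Arrows are composed by the Baker--Campbell--Hausdorff series $\BCH$.
\item An \emph{$\infty$-isotopy} $\alpha\rightsquigarrow\beta$ is an element $f\in\one+\g_0$ such that
\begin{equation}\label{eq:isotopy}
\partial f=f\rhd\alpha-\beta\lhd f\ ,
\end{equation}
see \cite[Proposition~3.16]{HLV21}. They are composed by $\cc$.
\end{itemize}

\subsection{An associative convolution algebra}
Let $\B=\SC\C$ be the free unital commutative monoid on $\C$ for the horizontal product of $\Sy$-bimodules. It is spanned by the juxtapositions $c_1\cdots c_r$, for $r\geqslant0$, with numbered legs. Applying $\Delta_\C$ to every factor produces $2$-levelled graphs, possibly disconnected. Each of the two levels is an element of $\B$, so we obtain chain maps
\[
\B(m,n)\to\bigoplus_{p\geqslant 0}\B(m,p)\otimes_{\Sy_p}\B(p,n)\ ,\qquad b\mapsto\sum b_{(1)}\otimes b_{(2)}\ .
\]
This decomposition is multiplicative by construction. It is coassociative and counital because $\Delta_\C$ is. Therefore
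\[
\U:=\Hom_\Sy(\B,\End_A)\ ,\qquad (FG)(b):=\sum\pm F(b_{(1)})\circ G(b_{(2)})\ ,
\]
is a dg associative algebra. Its unit is $1(c_1\cdots c_r)=\one(c_1)\otimes\cdots\otimes\one(c_r)$.

Let $\U_2$ be the space of families of maps
\[
\B(m,n)\otimes\B(m',n')\to\End_A(m+m',n+n')
\]
which are equivariant for the four symmetric groups. It is a dg associative algebra in the same way, by decomposing both factors. We have two morphisms of unital dg algebras:
\begin{align*}
\nabla&\colon\U\to\U_2\ , & (\nabla F)(b\otimes b')&=F(bb')\ ,\\
\otimes&\colon\U\otimes\U\to\U_2\ , & (F\otimes G)(b\otimes b')&=\pm F(b)\otimes G(b')\ .
\end{align*}
The first one preserves products because the decomposition of $\B$ is multiplicative. The second one does so by the interchange law between tensor product and composition of linear maps.

Let $\U^+\subset\U$ and $\U_2^+\subset\U_2$ consist of the maps which vanish whenever all the factors of their argument lie in $\I$. A product of $k$ elements of $\U^+$ is computed on $k$-levelled graphs, and a graph contributes only if each of its levels has a vertex in $\oC$. By (N), this product vanishes on $c_1\cdots c_r$ as soon as $k>N(c_1)+\cdots+N(c_r)$. The same holds in $\U_2^+$. Hence every power series in finitely many elements of $\U^+$, or of $\U_2^+$, is a finite sum on each argument. In particular, in both algebras, $X\mapsto e^X$ is a bijection from the degree $0$ part of the ``$+$'' subspace onto its translate by the unit, with inverse $\log$.

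\begin{definition}
An element $F\in1+\U^+_0$ is \emph{group-like} if $\nabla F=F\otimes F$. An element $X\in\U^+$ is \emph{primitive} if $\nabla X=X\otimes1+1\otimes X$.
\end{definition}

Since $\B$ is free on $\C$, restriction to $\C$ identifies the group-like elements with $\one+\g_0$ and the primitive elements with $\g$. The inverse bijections are
\begin{align*}
(\SC f)(c_1\cdots c_r)&=f(c_1)\otimes\cdots\otimes f(c_r)\ ,\\
\hat x(c_1\cdots c_r)&=\sum_{i=1}^r\pm\,\one(c_1)\otimes\cdots\otimes x(c_i)\otimes\cdots\otimes\one(c_r)\ .
\end{align*}
These two formulas are the ``everywhere'' and the ``once'' of the table above, which thus reads
\begin{equation}\label{eq:dictionary}
(\SC f'\,\SC f)|_\C=f'\cc f\ ,\quad
(\SC f\,\hat x)|_\C=f\rhd x\ ,\quad
(\hat x\,\SC f)|_\C=x\lhd f\ ,\quad
(\hat x\,\hat y)|_\C=x\star y\ .
\end{equation}
As $\nabla$ and $\otimes$ are morphisms of dg algebras, the primitive elements are stable under commutators and under $\partial$. By the last equality of \eqref{eq:dictionary}, the map $x\mapsto\hat x$ is then an isomorphism of dg Lie algebras from $\g$ onto the primitive elements.

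\subsection{Gauges are \texorpdfstring{$\infty$}{infinity}-isotopies}

\begin{proposition}\label{prop:exp}
The formula $\exp(\lambda):=e^{\hat\lambda}|_\C$ defines an isomorphism of groups
\[
\exp\colon(\g_0,\BCH)\to(\one+\g_0,\cc)\ .
\]
For $\lambda\in\g_0$ and $\alpha,\beta\in\g_{-1}$, one has $\lambda\cdot\alpha=\beta$ if and only if $f=\exp(\lambda)$ satisfies \eqref{eq:isotopy}.
\end{proposition}

\begin{proof}
Let $X\in\U_0^+$. Since $X\otimes1$ and $1\otimes X$ commute, we have
\[
\nabla e^X=e^{\nabla X}\qquad\text{and}\qquad e^X\otimes e^X=e^{X\otimes1+1\otimes X}\ .
\]
The exponential of $\U_2$ is injective, so $e^X$ is group-like exactly when $X$ is primitive. Hence $\exp$ is bijective and $\SC\exp(\lambda)=e^{\hat\lambda}$. Restricting $e^{\BCH(\hat\lambda',\hat\lambda)}=e^{\hat\lambda'}e^{\hat\lambda}$ to $\C$ gives
\[
\exp\BCH(\lambda',\lambda)=\exp(\lambda')\cc\exp(\lambda)\ .
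\]

Now put $F=e^{\hat\lambda}=\SC f$ and $\gamma=\lambda\cdot\alpha$. As in any dg associative algebra, we have $e^{\ad_{\hat\lambda}}(\hat\alpha)=F\hat\alpha F^{-1}$ and
\[
(\partial F)F^{-1}=\int_0^1e^{t\hat\lambda}\,(\partial\hat\lambda)\,e^{-t\hat\lambda}\,dt=\frac{e^{\ad_{\hat\lambda}}-1}{\ad_{\hat\lambda}}(\partial\hat\lambda)\ .
\]
Thus $\hat\gamma F=F\hat\alpha-\partial F$, and so
\[
Z:=\partial F-F\hat\alpha+\hat\beta F=(\hat\beta-\hat\gamma)F\ .
\]
By \eqref{eq:dictionary}, Equation~\eqref{eq:isotopy} says that $Z|_\C=0$. The element $Z$ is the product of a primitive element and a group-like one. So it vanishes on the empty juxtaposition and satisfies $\nabla Z=Z\otimes F+F\otimes Z$. By induction on the number of factors, $Z|_\C=0$ is equivalent to $Z=0$. Since $F$ is invertible, this is equivalent to $\beta=\gamma$.
\end{proof}

\begin{theorem}\label{thm:Deligne}
For every conilpotent dg coproperad $\C$ and every chain complex $A$, the identity on objects and the map $\exp$ on arrows define an isomorphism
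\[
\mathrm{Deligne}(\g_{\C,A})\cong(\Omega\C\text{-gebra structures on }A,\ \infty\text{-isotopies})\ .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exp}, the map $\exp$ is a bijection from the gauges $\alpha\to\beta$ onto the $\infty$-isotopies $\alpha\rightsquigarrow\beta$, and it preserves identities and composites.
\end{proof}

\section{Koszul hierarchy}\label{sec:Koszul}

\subsection{The statement}
Let $(A,\d)$ be a chain complex with a Frobenius bialgebra structure on its underlying graded space. This consists of a commutative associative product $\mu$ and a cocommutative coassociative coproduct $\Delta$, both of degree $0$, such that $\Delta\mu=(\mu\otimes\id)(\id\otimes\Delta)$. We assume no unit, no counit, no finite dimensionality, and no compatibility with $\d$.

We use the standard normal form \cite[Proposition~6.7]{HLV21}: every connected graph of products and coproducts with arity $(m,n)$ and genus $g$ evaluates to
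\[
\mu^g_{m,n}:=\Delta^{m-1}\circ\mu^g\circ\Delta^g\circ\mu^{n-1}\ ,
\]
where $\mu^k$ and $\Delta^k$ are the $k$-fold product and coproduct. These operations, for $m,n\geqslant1$ and $g\geqslant0$, form a basis of the properad $\Frob$.

Shifted homotopy involutive Lie bialgebras are the gebras over $\Omega\C$ for $\C=\Frob^*$. On the dual basis, the decomposition map is
\begin{equation}\label{eq:coFrob}
\Delta_\C(c^g_{m,n})=\sum_\Gamma\frac{1}{|\Aut\Gamma|}\,\Gamma\ .
\end{equation}
The sum runs over the isomorphism classes of connected $2$-levelled graphs with numbered legs and vertices labelled by basis elements, of arity $(m,n)$ and total genus $g$. The automorphisms are the permutations of parallel edges. Their order appears when one dualises the coinvariants which define $\boxtimes$; it is the factor $1/s!$ of an $s$-fold contraction in the Weyl algebra, compare \cite{DTT08}. This coproperad is conilpotent, since the weight $m+n+2g-2$ is additive and is positive on $\oC$.

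An equivariant map $\C\to\End_A$ is a family of maps $z^g_{m,n}\colon A^{\otimes n}\to A^{\otimes m}$ which are symmetric in their inputs and in their outputs. Consider $\Theta:=(\mu^g_{m,n})\in\one+\g_0$, and write $\Theta=\exp(\lambda)$. Following \cite{CV25b}, the \emph{Koszul hierarchy} is the Maurer--Cartan element $\nu:=(-\lambda)\cdot0$, which is denoted there by $\Theta^{-1}\cdot\d$. By Proposition~\ref{prop:exp}, it is the unique element of $\g_{-1}$ such that
\begin{equation}\label{eq:start}
\partial\Theta=\Theta\rhd\nu\ .
\end{equation}

\begin{theorem}\label{thm:Koszul}
For $m,n\geqslant1$ and $g\geqslant0$ with $m+n+g\geqslant3$, one has
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu^g_{m,n}={}&\sum_{\substack{g_1+g_2=g,\ k+l=n\\ \sigma\in\mathsf{Sh}(k,l)}}
A^{g_2}_{m,l}\,\big((\mu^{g_2}_{m,l+1}\circ_1^1\d)\circ_1^1\mu^{g_1}_{1,k}\big)\cdot\sigma\\
&+\sum_{\substack{k+l=n,\ \sigma\in\mathsf{Sh}(k,l)\\ \tau\in\mathsf{Sh}(1,m-1)}}
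(-1)^{k-1}A^g_{m-1,l}\ \tau^{-1}\cdot\big((\mu^g_{m-1,l+1}\circ_1^1\d)\circ_1^2\mu^0_{2,k}\big)\cdot\sigma\\
&+C^g_{m,n}\,(\mu^0_{m,g+1}\circ_1^1\d)\circ_{[g+1]}^{[g+1]}\mu^0_{g+1,n}\ ,
\end{aligned}
\end{equation}
where $k\geqslant1$ and $l\geqslant0$, where the second sum is absent for $m=1$, and where
\begin{align*}
A^g_{m,l}&=m!\sum_{r=m}^{m+g}(-1)^{g+l+r-1}\,r^{l-1}\stir{r}{m}\binom{r}{m+g-r}\ ,\\
C^g_{m,n}&=m!\sum_{r=m}^{m+g-1}(-1)^{g+n+r}\big((r+1)^n-r^n\big)\stir{r}{m}\binom{r}{m+g-1-r}\ .
\end{align*}
\end{theorem}

In the first two sums, an upper and a lower operation are joined by one edge, which carries $\d$. The shuffles distribute the legs between these two operations. In the last term, they are joined by $g+1$ edges, one of which carries $\d$. Note that $C^0_{m,n}=0$, and that $A^0_{m,l}=(-1)^{m+l-1}m!\,m^{l-1}$ as in \cite[Corollary~3.4]{CV25b}.

\subsection{Graphs as monomials}
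A \emph{marked graph} is a connected graph whose vertices are labelled by operations $\mu^g_{m,n}$ and in which exactly one edge or leg carries $\d$. Its genus includes the genera of its vertices. It is \emph{separating} if cutting it at $\d$ leaves two pieces, a lower one and an upper one; a piece may be a bare edge. We attach a monomial to each marked graph.
\begin{itemize}
\item A separating graph gets $x^my^n\hbar^g\,x'^{m'}y'^{n'}\hbar'^{g'}$. Here $m$, $n$ and $g$ count the outputs, the inputs and the genus of the lower piece, and $m'$, $n'$ and $g'$ those of the upper piece. The two ends created by the cut are not counted.
\item A non-separating graph of arity $(m,n)$ and genus $g$ gets $x^my^n\hbar^g$.
\end{itemize}
Let $\Sym\Gamma$ be the sum of the values of $\Gamma$ over all the numberings of its legs. We regard it as a family concentrated in the arity and the genus of $\Gamma$.

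\begin{lemma}\label{lem:monomial}
For separating graphs, and likewise for non-separating graphs, $\Sym\Gamma$ depends only on the monomial of $\Gamma$.
\end{lemma}

\begin{proof}
In the separating case, apply the normal form to each piece.

Consider two non-separating graphs of arity $(m,n)$ and genus $g$, and evaluate them on a fixed tensor. Only finitely many vectors are fed into $\d$, so we may replace $\d$ by a map of finite rank and degree $-1$. By linearity, we may assume that this map is $z\mapsto\varphi(z)e$, with $e\in A$ and $\varphi\in A^*$ homogeneous. One of $e$ and $\varphi$ has even degree, so exchanging them creates no sign. Each value is therefore obtained by cutting the marked edge, inserting $e$ in the new input, and applying $\varphi$ to the new output. Both cut graphs are connected, so both evaluate to $\mu^{g-1}_{m+1,n+1}$.
\end{proof}

We write $[M]$ for this common value in the separating case, and $\langle M\rangle$ in the non-separating case, where $M$ is the monomial. Each arity and genus involves finitely many monomials. So $[-]$ extends linearly to the power series divisible by $xy'$, and $\langle-\rangle$ to those divisible by $xy\hbar$. We shall need the three series
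\begin{equation}\label{eq:uvw}
u=\frac{(e^x-1)e^y}{1-\hbar}\ ,\qquad v=\frac{e^y-1}{1-\hbar}\ ,\qquad w=1-e^{-y}\ ,\qquad\text{which satisfy}\quad v+uw=e^xv\ .
\end{equation}
We denote by $u'$, $v'$, $w'$ the same series in the variables $x'$, $y'$, $\hbar'$.

Let $S(p,k)$ be the number of partitions of a set of $p$ elements into $k$ blocks. Define two continuous $\k[[y,\hbar]]$-linear endomorphisms of $\k[[x,y,\hbar]]$ by
\[
T(x^p)=\sum_kS(p,k)\,\hbar^{p-k}u^k\qquad\text{and}\qquad T^\bullet(x^p)=\sum_kk\,S(p,k)\,\hbar^{p-k}u^k\ .
\]
They are well defined because these sums lie in $(x,\hbar)^p$. Below, the operation $\Theta\rhd z$ is defined by the table of Section~\ref{sec:Deligne} even when $z$ has a component $z^0_{1,1}$.

\begin{lemma}\label{lem:graft}
Let $a,c\in\k[[x,y,\hbar]]$ be divisible by $x$ and by $xy\hbar$ respectively. Then
\[
\Theta\rhd[a\,v']=[T(a)\,v']\ ,\qquad
\Theta\rhd[a\,x'w']=[T(a)\,u'w']+\langle\hbar\,w\,T^\bullet(a)\rangle\ ,\qquad
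\Theta\rhd\langle c\rangle=\langle T(c)\rangle\ .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a marked graph with $p$ outputs. The graphs which contribute to $\Theta\rhd\Sym\Gamma$ have one top vertex labelled by $\Sym\Gamma$, and every bottom vertex is attached to it. The weight $1/|\Aut|$ of \eqref{eq:coFrob} amounts to numbering the outputs of this top vertex in all non-isomorphic ways and dividing by $p!$. This factor cancels the sum over the numberings of the outputs in $\Sym\Gamma$.

So $\Theta\rhd\Sym\Gamma$ is computed as follows. Partition the outputs of $\Gamma$ into blocks. Under each block, graft one vertex with $i\geqslant1$ outputs, $j\geqslant0$ further inputs and genus $g\geqslant0$. Apply $\Sym$, and divide by $i!\,j!$ for each new vertex, since its legs are unordered. A block of size $s$ also creates $s-1$ loops. It thus replaces $x^s$ by
\[
\hbar^{s-1}\sum_{i\geqslant1,\ j,g\geqslant0}\frac{x^iy^j}{i!\,j!}\,\hbar^g=\hbar^{s-1}u\ .
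\]
Summing over the partitions replaces $x^p$ by $T(x^p)$. This proves the first and the third formulas.

In the second formula, the upper piece has one output. If this output forms a block by itself, the graph stays separating and $x'$ is replaced by $u'$. Otherwise, it joins one of the $k$ blocks formed by the outputs of the lower piece. Then the graph becomes non-separating and gains one more loop, and $w'$ becomes $w$. The choice of the block turns $T$ into $T^\bullet$.
\end{proof}

\subsection{The computation}

\begin{proof}[Proof of Theorem~\ref{thm:Koszul}]
Set $(x)_r=x(x-\hbar)\cdots(x-(r-1)\hbar)$. The two kinds of Stirling numbers satisfy
\[
(x)_r=\sum_m\stir{r}{m}(-\hbar)^{r-m}x^m\qquad\text{and}\qquad x^p=\sum_kS(p,k)\,\hbar^{p-k}(x)_k\ .
\]
Consider the series
\[
a_r=(-1)^{r-1}(1-\hbar)^re^{-ry}(x)_r\ ,\qquad a=\sum_{r\geqslant1}\frac{a_r}{r}\ ,\qquad c=-\hbar\,w\sum_{r\geqslant1}a_r\ .
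\]
By the first Stirling identity, the coefficient of $x^m\hbar^g$ in $(1-\hbar)^r(x)_r$ is $(-1)^g\stir{r}{m}\binom{r}{m+g-r}$. Hence
\[
a=\sum A^g_{m,l}\,\frac{x^my^l}{m!\,l!}\,\hbar^g\qquad\text{and}\qquad c=\sum C^g_{m,n}\,\frac{x^my^n}{m!\,n!}\,\hbar^g\ .
\]
These factorials, together with those of $v'$ and $w'$, turn sums over numberings into sums over shuffles. So the three lines of \eqref{eq:nu} are the components of the three terms of
\[
z:=[a\,v']+[a\,x'w']+\langle c\rangle\ ,
\]
whose remaining component is $z^0_{1,1}=\d$. We have to show that $z-\d$ satisfies \eqref{eq:start}.

We have $\partial\Theta=\d\Theta-\Theta\d$, where $\d$ acts on tensor powers as a derivation. The term $\Theta\d$ is $\Theta\rhd\d$. The term $\d\Theta$ is the sum of the graphs with one vertex and one marked output, that is $[x\,e^{x'}v']$. The equation to be proved is therefore
\[
\Theta\rhd z=[x\,e^{x'}v']\ .
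\]
The second Stirling identity shows that $T\big((x)_r\big)=u^r$ and $T^\bullet\big((x)_r\big)=r\,u^r$. It follows that $T(a_r)=(-1)^{r-1}(e^x-1)^r$ and $T^\bullet(a_r)=r\,T(a_r)$, whence
\begin{equation}\label{eq:two}
T(a)=\log e^x=x\qquad\text{and}\qquad T(c)=-\hbar\,w\,T^\bullet(a)\ .
\end{equation}
Lemma~\ref{lem:graft} and \eqref{eq:uvw} now give
\[
\Theta\rhd z=\big[T(a)(v'+u'w')\big]+\big\langle\hbar\,w\,T^\bullet(a)+T(c)\big\rangle=[x\,e^{x'}v']\ .\qedhere
\]
\end{proof}

\subsection{Comparison with the earlier coefficients}

\begin{remark}\label{rem:Lah}
The proof of \cite[Theorem~3.3]{CV25b} counts each graph of \eqref{eq:coFrob} with weight $1$. This replaces $S(p,k)$, in the definitions of $T$ and $T^\bullet$, by the Lah number $L(p,k)=\frac{p!}{k!}\binom{p-1}{k-1}$. After this replacement, the two recursions which determine $A$ and $C$ in that proof are exactly the coefficientwise form of \eqref{eq:two}. The inverse of the Lah matrix has entries $(-1)^{r-m}L(r,m)$. So the argument above also solves those recursions: their solutions are given by our formulas with $L(r,m)$ in place of $\stir{r}{m}$. The two versions agree for $A^0_{m,l}$ and for $C^1_{m,n}$. They first differ at $A^1_{1,0}$, which is $-\frac12$ here and $0$ there.
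\end{remark}

\begin{remark}\label{rem:test}
This difference is not a matter of normalisation. Give the double edge an arbitrary weight $t$, the value in \eqref{eq:coFrob} being $t=\frac12$. Equation~\eqref{eq:start} yields $\nu^0_{2,1}=(\d\otimes\id+\id\otimes\d)\Delta-\Delta\d$, and then
\[
\nu^1_{1,1}=\d\mu\Delta-\mu\Delta\d-t\,\mu\,\nu^0_{2,1}=\d\mu\Delta+(t-1)\,\mu\Delta\d-2t\,\mu(\d\otimes\id)\Delta\ .
\]
Thus $A^1_{1,0}=t-1$ and $C^1_{1,1}=-2t$. No value of $t$ gives the pair $(0,-1)$ printed in \cite{CV25b}.

Each of these two coefficients is detected by an example. First take $A=\k e\oplus\k\xi$ with $|e|=0$, $|\xi|=1$ and $\d\xi=e$, where the only non-zero product and coproduct are $e^2=e$ and $\Delta e=e\otimes e$. Then $\nu^1_{1,1}(\xi)=A^1_{1,0}\,e$. Next take the exterior algebra on $\xi$ and $\eta$, of degrees $1$ and $-1$, with
\[
\Delta(z)=(z\otimes1)(\xi\otimes1-1\otimes\xi)(\eta\otimes1-1\otimes\eta)\ ,
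\]
and let $\d$ send $\xi$ to $1$ and the other monomials to $0$. Then $\mu\Delta=0$ and $\nu^1_{1,1}(1)=-C^1_{1,1}\,\eta$.
\end{remark}

\end{document}
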